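\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\asi}{\mathsf{asi}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\numberwithin{equation}{section}

\title{Edge-colorings and fast local matchings in unbalanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn, Bowen, and Weilacher proved that if $(A,B)$ is an unbalanced bipartition of a locally finite Borel multigraph, then for every probability measure some Borel matching covers almost all of $A$. We strengthen this theorem in two directions that they proposed. First, if the maximum degree is $\Delta<\infty$, then off a null set the entire edge set splits into $\Delta$ Borel matchings, and the colors may even be drawn from lists. Second, in bounded degree, a matching covering $A$ can be found by a randomized distributed algorithm in $O(\log\log n)$ rounds, which is optimal.

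From the analysis of the algorithm we deduce their conjecture that combinatorial expansion and finite asymptotic separation index yield a Borel matching covering all of $A$. We also obtain Shannon's edge-coloring bound in $O(\log\log n)$ rounds, and in the Borel setting under finite asymptotic separation index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Matchings in unbalanced graphs}

Throughout, ``graph'' means a loopless multigraph, and degrees count edges. A graph is \emph{Borel} if its vertices and edges form standard Borel spaces and the endpoint map is Borel. All measures are Borel. A set of vertices is \emph{invariant} if it is a union of components.

A bipartition $(A,B)$ has \emph{type $(a,b)$} if all degrees in $A$ are at least $a$ and all degrees in $B$ are at most $b$. It is \emph{unbalanced} if it has type $(a,b)$ for some $a>b$. Our starting point is the main theorem of \cite{BBW}, which for invariant measures goes back to an argument of Lyons and Nazarov \cite{LN}.

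\begin{theorem}[{Bernshteyn--Bowen--Weilacher \cite[Thm.~1.4]{BBW}}]\label{thm:BBW}
If a locally finite Borel graph has an unbalanced bipartition $(A,B)$ and $\mu$ is a probability measure on its vertices, then some Borel matching covers $\mu$-almost all of $A$.
\end{theorem}

The null set is needed, by work of Marks \cite{Marks}, and type $(a,a)$ does not suffice, by examples of Laczkovich \cite{Lac} and Kun \cite{Kun}. Two statements that would each contain Theorem~\ref{thm:BBW} are left open in \cite[\S7]{BBW}, one about edge-colorings and one about distributed algorithms. We prove both.

\subsection{From one matching to an edge-coloring}

Suppose each edge $e$ has a finite list $L(e)\subseteq\N$. An \emph{$L$-edge-coloring} gives each edge a color from its list so that edges with a common endpoint get different colors.

\begin{tcolorbox}
\begin{theorem}[Measurable edge-colorings]\label{thm:color}
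Let $\Delta\geq1$, and let $G$ be a Borel graph with a Borel bipartition $(A,B)$ in which degrees are at most $\Delta$ on $A$ and at most $\Delta-1$ on $B$. Let $L$ be a Borel assignment of lists of size at least $\Delta$. Then $G-X$ has a Borel $L$-edge-coloring for some invariant Borel set $X$, which can be taken to be:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\mu$-null, for any given probability measure $\mu$ on the vertices;
\item meager, for any given compatible Polish topology on the vertices;
\item empty, if $G$ has subexponential growth or finite asymptotic separation index.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

The terms in (3) are recalled in \S\ref{sec:prelim}. With all lists equal, part (1) proves \cite[Conj.~7.5]{BBW}: an unbalanced Borel graph of maximum degree $\Delta$ has measurable chromatic index $\Delta$. To see that this extends Theorem~\ref{thm:BBW}, keep exactly $a$ edges at each vertex of $A$ and put $\Delta=a$. Then \emph{each} of the $a$ color classes covers almost all of $A$. The examples above show that $X$ cannot be dropped in general and that $\Delta-1$ cannot be raised to $\Delta$.

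The case of the conjecture in which the underlying simple graph is acyclic is announced in \cite[\S7]{BBW}, as is the measurable bound $\Delta+1$ for bipartite graphs of maximum degree $\Delta$. For Borel bipartitions, Theorem~\ref{thm:color} gives the list version of the latter bound.

One cannot simply remove matchings one at a time, since the first removal may destroy the imbalance. We instead build a labeling that is allowed to be improper at $B$, for which the imbalance survives every step. Galvin's stable matching method \cite{Gal} then turns it into a proper coloring.

\subsection{Distributed algorithms}

In Linial's \LOCAL{} model \cite{Lin}, the vertices of an $n$-vertex graph know $n$, carry distinct $O(\log n)$-bit identifiers, and exchange messages with their neighbors in synchronous rounds. A randomized algorithm may use private random bits and must succeed with probability at least $1-1/n$.

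\begin{tcolorbox}
\begin{theorem}[Optimal distributed matchings]\label{thm:local}
Fix integers $a>b\geq1$. There is a randomized \LOCAL{} algorithm that, in any $n$-vertex graph with a bipartition $(A,B)$ of type $(a,b)$, finds a matching covering $A$ in
\[
8\log_{a/b}\log n+O(\log^* n)
\]
rounds. The implied constant depends only on $a$ and $b$.
\end{theorem}
\end{tcolorbox}

This answers \cite[Question~7.2]{BBW}, which asks for $o(\log n)$ rounds. As noted there, such an algorithm implies Theorem~\ref{thm:BBW} by the transfer theorem \cite[Thm.~2.14]{Ber}. The order $\log\log n$ is optimal whenever $b\geq2$, because type $(a,2)$ includes sinkless orientation of $a$-regular graphs, which needs $\Omega(\log\log n)$ rounds \cite{BFH}.

For simple graphs the problem is known as \emph{hypergraph sinkless orientation}. Brandt, Maus, Narayanan, Schager, and Uitto \cite{BMNSU} solved it deterministically in $O(\log_{a/b}n)$ rounds for all $a>b$. Sublogarithmic randomized algorithms were known for $b\leq 2$ \cite{GhS} and under stronger imbalance: for $a>320\,b\log b$ \cite{BMNSU}, for $a\geq50\,b$ by Maus, Nolin, and Schager \cite{MNS}, and for $a>(1+\varepsilon)b$ when $b$ is large in terms of $\varepsilon$ and the edge multiplicities \cite[\S7]{BBW}. None of these covers type $(4,3)$. We do not compete with \cite{BMNSU,MNS} in the dependence on the degrees.

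In the proof of Theorem~\ref{thm:BBW}, the probability that a vertex is uncovered decays exponentially with the number of iterations. That does not offset the exponential growth of balls. Our main technical result, Theorem~\ref{thm:rule}, makes the decay \emph{doubly} exponential in the radius explored. It uses no augmenting paths: we round a fractional matching by a random walk.

\subsection{Covering every vertex}

A bipartition $(A,B)$ has \emph{combinatorial expansion} if there is $c>1$ such that $|N_G(S)|\geq c|S|$ for all finite $S\subseteq A$. Unbalanced bipartitions have this property by double counting. We write $\asi$ for the asymptotic separation index.

\begin{tcolorbox}
\begin{theorem}[Borel matchings when $\asi<\infty$]\label{thm:asi}
Let $G$ be a locally finite Borel graph with $\asi(G)<\infty$. If a Borel bipartition $(A,B)$ of $G$ has combinatorial expansion, then some Borel matching covers $A$.
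\end{theorem}
\end{tcolorbox}

This is \cite[Conj.~1.12]{BBW}. Among the partial results in \cite{BBW} are the cases where $c$ exceeds a large absolute constant, where $c\geq2$ and $\asi(G)\leq1$, and where the degrees in $B$ are at most $2$. The theorem fails for $c=1$ \cite{Lac}.

\subsection{An application: Shannon's bound}

A reduction of Ghaffari, Kuhn, Maus, and Uitto \cite{GKMU}, in the form used in \cite[\S6.2]{BBW}, turns our matchings into edge-colorings of graphs that need not be bipartite.

\begin{tcolorbox}
\begin{theorem}[Shannon's bound]\label{thm:shannon}
Fix $\Delta\in\N$. Graphs $G$ of maximum degree at most $\Delta$ can be properly edge-colored with $\lfloor3\Delta/2\rfloor$ colors:
\begin{enumerate}[label=\upshape(\arabic*)]
\item by a randomized \LOCAL{} algorithm in $O(\log\log n)$ rounds, if $G$ has $n$ vertices;
\item in a Borel way, if $G$ is Borel and $\asi(G)<\infty$.
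\end{enumerate}
\end{theorem}
\end{tcolorbox}

These statements settle \cite[Question~7.3 and Conj.~1.22]{BBW}. Part (1) improves the $O(\log n)$ bound of \cite{BMNSU} and is optimal for $\Delta\geq3$, since even $2\Delta-2$ colors require $\Omega(\log\log n)$ rounds \cite{CHLPU}.

\subsection*{Outline of the paper}

The results we quote are stated in \S\ref{sec:prelim}. Theorem~\ref{thm:color} is derived from the matching theorems in \S\ref{sec:color}. The rounding procedure is in \S\ref{sec:rule}, and Theorems~\ref{thm:local}, \ref{thm:asi}, and \ref{thm:shannon} are deduced from it in \S\ref{sec:consequences}. These two sections do not depend on \S\ref{sec:color}. Open problems are in \S\ref{sec:problems}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel graphs}

The simple graph $G^k$ joins distinct vertices at distance at most $k$ in $G$. For a locally finite Borel graph $G$, the \emph{asymptotic separation index} $\asi(G)$ is the least $s$ such that, for every $k$, the vertices can be covered by $s+1$ Borel sets, each inducing a subgraph of $G^k$ with finite components \cite{CJMST}. A graph has \emph{subexponential growth} if its balls of radius $r$ have size $e^{o(r)}$, uniformly in the center.

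Constructions that quantify only over finite sets of nearby vertices and edges are Borel by the Luzin--Novikov theorem. We use this without comment, and we make finite choices using Borel linear orders.

\begin{lemma}\label{lem:inherit}
Let $J$ and $G$ be locally finite Borel graphs, and let $m\geq1$. Suppose a Borel map $p\colon V(J)\to V(G)$ is at most $m$-to-one and sends adjacent vertices to vertices at distance at most $m$. Then $\asi(J)\leq\asi(G)$, and $J$ has subexponential growth if $G$ does.
\end{lemma}
\begin{proof}
The map $p$ sends $J^k$-connected sets to $G^{mk}$-connected sets, and $r$-balls into $mr$-balls. Its fibers have size at most $m$. Pull back the covers and the bounds on balls.
\end{proof}

In bounded degree this applies to subgraphs, powers, line graphs, and graphs obtained by splitting vertices.

\begin{theorem}\label{thm:tools}
Let $G$ be a locally finite Borel graph.
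\begin{enumerate}[label=\upshape(\roman*)]
\item\label{t:kst} \textup{\cite{KST}} $G$ has a Borel maximal matching. If its degrees are at most $D$, it has a Borel proper vertex coloring with $D+1$ colors.
\item\label{t:qi} \textup{\cite[\S6.1]{BBW}} Every probability measure on $V(G)$ is absolutely continuous with respect to a \emph{quasi-invariant} one, that is, one for which each null set lies in an invariant null Borel set.
\item\label{t:baire} \textup{\cite[Thm.~4.8(b)]{CJMST}} For every compatible Polish topology, $\asi(G-X)\leq1$ for some invariant meager Borel set $X$.
\item\label{t:growth} \textup{\cite[Thm.~1.9]{BBW}} If $G$ has subexponential growth and a Borel bipartition $(A,B)$ with combinatorial expansion, then some Borel matching covers $A$.
\item\label{t:reduce} \textup{\cite[Thm.~1.13]{BBW}} Theorem~\ref{thm:asi} follows from its special case for unbalanced bipartitions.
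\end{enumerate}
\end{theorem}

\subsection{The Local Lemma and distributed subroutines}

Let $\Sigma$ be a finite set. A \emph{constraint} on a set $V$ is a set of forbidden maps $D\to\Sigma$, where the \emph{domain} $D\subseteq V$ is finite.

\begin{theorem}[{Bernshteyn--Weilacher \cite[Thm.~1.31]{BW}}]\label{thm:LLL}
Consider a Borel family of constraints on a standard Borel space $V$. Suppose that each constraint is violated by a uniformly random map with probability at most $p$, and that its domain meets the domains of at most $d$ other constraints. Suppose also that the graph joining points of a common domain has finite asymptotic separation index. If $2^{15}p(d+1)^8\leq1$, then some Borel map $V\to\Sigma$ violates no constraint.
\end{theorem}

For constant maximum degree $D$, maximal matchings and proper $(D+1)$-colorings can be computed deterministically in $O(\log^*n)$ rounds \cite{GPS,Lin}. For Theorem~\ref{thm:shannon} only, we need two forms of Brooks's theorem.

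\begin{theorem}\label{thm:brooks}
A simple graph with maximum degree at most $3$ and no $4$-clique can be properly $3$-colored by a randomized \LOCAL{} algorithm in $O(\log\log n)$ rounds \textup{\cite{BBN}}. If it is Borel and has finite asymptotic separation index, it has a Borel proper $3$-coloring \textup{\cite[Thm.~1.17]{BW}}.
\end{theorem}

\section{Edge-colorings: Theorem~\ref{thm:color}}\label{sec:color}

Fix $G$, $(A,B)$, and $\Delta$ as in Theorem~\ref{thm:color}, and let $E$ be the edge set.

\subsection{Schedules}

\begin{definition}[Schedules]
A \emph{schedule} is a map $h\colon E\to\{1,\dots,\Delta\}$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item the edges at each $x\in A$ have distinct values;
\item for all $y\in B$ and all $i$, at most $i$ edges at $y$ have value at most $i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:schedule}
In each of the cases \textup{(1)--(3)} of Theorem~\ref{thm:color}, there is a set $X$ as described there such that $G-X$ has a Borel schedule.
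\end{lemma}
\begin{proof}
Case (2) follows from case (3) by Theorem~\ref{thm:tools}\ref{t:baire}. In case (1) we may assume that $\mu$ is quasi-invariant, by Theorem~\ref{thm:tools}\ref{t:qi}.

At step $i=1,\dots,\Delta$ we assign the value $i$ to at most one edge at each vertex of $A$. We maintain that after step $i$ each $x\in A$ has at most $\Delta-i$ unassigned edges and each $y\in B$ has at most $i$ assigned edges. This holds for $i=0$.

Consider a step $i<\Delta$, and put $j=\Delta-i+1\geq2$. Let $A_i$ be the set of vertices of $A$ with exactly $j$ unassigned edges. If $y\in B$ has $n_y$ assigned edges, it may receive $m_y=i-n_y\geq1$ more. The number of unassigned edges at $y$ is at most
\begin{equation}\label{eq:capacity}
\Delta-1-n_y\;=\;j-2+m_y\;\leq\;m_y(j-1),
\end{equation}
where the inequality is equivalent to $(m_y-1)(j-2)\geq0$.

Take the graph formed by the unassigned edges at $A_i$, and split each $y\in B$ into $m_y$ copies. By \eqref{eq:capacity}, the edges at $y$ can be distributed so that each copy gets at most $j-1$. The result is a Borel graph $J_i$ with a bipartition of type $(j,j-1)$ whose first part is $A_i$.

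In case (3), Lemma~\ref{lem:inherit} and either Theorem~\ref{thm:tools}\ref{t:growth} or Theorem~\ref{thm:asi} give a Borel matching in $J_i$ covering $A_i$. In case (1), Theorem~\ref{thm:BBW} gives one covering $\mu$-almost all of $A_i$, and we delete an invariant null Borel set containing the exceptions. Assign the value $i$ to the edges of this matching. Each vertex of $A_i$ receives one edge and each $y\in B$ at most $m_y$, so both conditions are maintained.

At step $\Delta$, each vertex of $A$ has at most one unassigned edge. Give all these edges the value $\Delta$. The condition at $B$ holds because the degrees there are less than $\Delta$.
\end{proof}

\subsection{Stable matchings}

Suppose that each vertex has a linear preference order on its edges, given in a Borel way. An edge $e'$ is a \emph{rival} of $e$ if some common endpoint prefers $e'$ to $e$. The next lemma records that the Gale--Shapley algorithm \cite{GS} is Borel.

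\begin{lemma}\label{lem:stable}
Every Borel set $E_0\subseteq E$ contains a Borel matching $S$ such that each edge of $E_0\setminus S$ has a rival in $S$.
\end{lemma}
\begin{proof}
Given $E_n$, let $P_n$ consist of the favorite edge in $E_n$ of each vertex of $A$ that has an edge in $E_n$. Obtain $E_{n+1}$ by deleting each edge of $P_n$ whose end in $B$ prefers another edge of $P_n$. Let $S$ consist of the favorite edges of the vertices of $A$ in $E_\infty=\bigcap_nE_n$. All these sets are Borel.

By local finiteness, at any given vertex $P_n$ eventually agrees with $S$ and no further deletions occur. Hence $S$ is a matching. An edge of $E_\infty\setminus S$ has a rival in $S$ at its end in $A$. If $e$ is deleted from $E_n$, then its end $y\in B$ prefers some edge of $P_n$ to $e$. The favorite edge of $y$ in $P_n$ is not deleted, so it lies in $P_{n+1}$. Thus this favorite only improves with time, and its final value is a rival of $e$ in $S$.
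\end{proof}

We finish with Galvin's argument \cite{Gal}. That it needs only a bound on the number of rivals, and not a proper coloring, was also exploited by Borodin, Kostochka, and Woodall \cite{BKW}.

\begin{proof}[Proof of Theorem~\ref{thm:color}]
By Lemma~\ref{lem:schedule} we may assume that $G$ has a Borel schedule $h$. Let vertices of $A$ prefer larger values of $h$ and vertices of $B$ prefer smaller values, with ties broken by a Borel order. An edge $e$ has at most $\Delta-h(e)$ rivals at its end in $A$ by (S1), and at most $h(e)-1$ at its end in $B$ by (S2). So it has at most $\Delta-1$ rivals.

For $n=0,1,2,\dots$ in turn, apply Lemma~\ref{lem:stable} to the set of uncolored edges whose lists contain $n$, and give color $n$ to the resulting matching. If $e$ were never colored, then every $n\in L(e)$ would be the color of a rival of $e$. This is impossible since $|L(e)|\geq\Delta$.
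\end{proof}

\section{Local matchings with doubly exponential tails}\label{sec:rule}

\subsection{Local rules}

In this section $a>b\geq1$ are fixed and $c=\sqrt{a/b}$. We consider graphs $G$, finite or infinite, with a bipartition $(A,B)$ of type $(a,b)$ in which every vertex of $A$ has degree exactly $a$. Balls of radius $r$ in $G$ have at most $a^{r+1}$ vertices. Parallel edges are interchangeable in a matching, so our outputs are sets of edges of the underlying simple graph.

\begin{definition}[Local rules]
A \emph{$g$-marking} of $G$ consists of a linear order on its vertex set $V$ and a proper coloring of $G^g$ with $a^{g+1}$ colors. Given a finite set $\Sigma$, a \emph{seed} is a map $\omega\colon V\to\Sigma$. A \emph{$t$-local rule} takes a marked graph and a seed and outputs a set of edges, in such a way that the edges chosen at $x\in A$ depend only on the isomorphism type of the $t$-ball around $x$, with its bipartition, marking, and seed.
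\end{definition}

In a \emph{random seed}, the values $\omega(v)$ are independent and uniform.

\begin{tcolorbox}
\begin{theorem}[Doubly exponential tails]\label{thm:rule}
There are $g,t_0\in\N$, $\kappa>0$, and a finite set $\Sigma$, depending only on $a$ and $b$, with the following property. For every $r\in\N$ there is a $(t_0+4r)$-local rule on $g$-marked graphs whose output $M$ is always a matching and satisfies, for a random seed,
\[
\P[M\text{ does not cover }x]\;\leq\;\exp(-\kappa c^r)\qquad\text{for all }x\in A.
\]
\end{theorem}
\end{tcolorbox}

Most of the work is in the next lemma. A \emph{leaf} is a vertex of degree $1$.

\begin{lemma}[Shattering]\label{lem:shatter}
There are $g,t_1,\kappa,\Sigma$ depending only on $a$ and $b$, and a $t_1$-local rule on $g$-marked graphs, whose output $F$ has the following properties. Let $A^*$ be the set of vertices of $A$ that are not adjacent in $F$ to a leaf of $F$.
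\begin{enumerate}[label=\upshape(\Alph*)]
\item For every seed and every finite $S\subseteq A^*$, we have $|N_F(S)|\geq c|S|$.
\item For a random seed and all $x\in A$ and $z>0$, the probability that $x\in A^*$ and the $F$-component of $x$ has at least $z$ vertices in $A$ is at most $e^{-\kappa z}$.
\end{enumerate}
\end{lemma}

The small components that remain are handled by the method of \emph{Hall graphs} from \cite{BMNSU}. We need it under an expansion hypothesis, so we include a proof. In a graph $H$ with bipartition $(A^*,B^*)$, a \emph{cell} is a set $S\subseteq A^*$ together with a matching of $S$ into vertices all of whose neighbors lie in $S$.

\begin{lemma}\label{lem:cell}
Let $H$ be locally finite, with $|N_H(S)|\geq c|S|$ for all finite $S\subseteq A^*$. If the component of $x\in A^*$ has fewer than $c^r$ vertices in $A^*$, then $x$ belongs to a cell $S$ that lies within distance $2r$ of $x$.
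\end{lemma}
\begin{proof}
We may assume that $H$ is connected, hence finite. Among the sets $T\subseteq A^*$ that contain every vertex of $A^*$ at distance more than $2r$ from $x$, choose one maximizing $|T|-|N_H(T)|$. Let $S=A^*\setminus T$. For $W\subseteq S$, comparing $T$ with $T\cup W$ gives $|N_H(W)\setminus N_H(T)|\geq|W|$. By Hall's theorem $S$ can be matched into $B^*\setminus N_H(T)$, so it forms a cell.

Suppose that $x\in T$, and let $T_i=\{v\in T:\dist_H(x,v)\leq2i\}$. The sets $T_i$ and $T\setminus T_{i+1}$ have no common neighbor. For $i<r$, comparing $T$ with $T\setminus T_{i+1}$ therefore gives
\[
|T_{i+1}|\;\geq\;|N_H(T)|-|N_H(T\setminus T_{i+1})|\;\geq\;|N_H(T_i)|\;\geq\;c|T_i|.
\]
Thus $|T_r|\geq c^r$, a contradiction. So $x\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Take $F$ and $A^*$ from Lemma~\ref{lem:shatter}. Match each vertex of $A\setminus A^*$ to its least $F$-neighbor that is a leaf. Let $H$ be the graph formed by the edges of $F$ at $A^*$. It contains none of the leaves just used.

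Each $x\in A^*$ that belongs to a cell of $H$ lying within distance $2r$ of $x$ selects one such cell $S_x$, using the order. Each $v\in A^*$ that lies in a selected cell finds the least $x$ with $v\in S_x$ and takes its partner from that cell.

Suppose $v$ and $v'$ take the same partner $y$, from $S_x$ and $S_{x'}$ respectively. All neighbors of $y$ lie in both cells, so $v,v'\in S_x\cap S_{x'}$. Minimality gives $x=x'$, and then $v=v'$. Hence the output is a matching.

The choice made by $v$ depends only on $H$ within distance $4r+2$ of $v$, so the rule is $(t_0+4r)$-local for a constant $t_0$. By (A) and Lemma~\ref{lem:cell}, an uncovered vertex lies in $A^*$ and its component has at least $c^r$ vertices in $A$. Now apply (B).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shatter}}

We start from a fractional matching and let the weights perform a random walk, discarding edges whose weights get close to $0$. This idea comes from discrepancy theory \cite{Ban,LM}. The walk cannot preserve the loads on $B$ exactly, because its moves must be local. However, the imbalance forces the support to branch, so the error of each move can be spread over exponentially many vertices. Where too much error nevertheless accumulates, we stop the walk, as in Beck's approach to the Local Lemma \cite{Beck} and its distributed descendants \cite{BEPS}.

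\subsubsection{Parameters}

Since $cb/a<1$, we can fix $\gamma>0$ such that
\[
\alpha=1-\gamma\quad\text{and}\quad\beta=b/a+2\gamma\quad\text{satisfy}\quad\alpha\geq c\beta.
\]
Let $\delta=\gamma/a$, and fix an integer $k>1/(\alpha-\beta)$. For a large integer $R$, put
\[
g=4R+2,\quad \ell=4R+3,\quad \theta=\frac{\delta}{\ell},\quad N=\left\lceil\frac{2R^2}{\theta^2}\right\rceil,\quad \eta=2^{-\lfloor R/k\rfloor},\quad \sigma^2=\theta^2a\ell\eta.
\]
As $N\sigma^2\leq(2R^2+1)a\ell\eta$ decays exponentially in $R$, we can fix $R$ so that
\begin{equation}\label{eq:R}
\frac{\gamma^2}{2N\sigma^2}\;\geq\;R^2\qquad\text{and}\qquad 2a^{18R+17}e^{-R^2}\;\leq\;e^{-1}.
\end{equation}
Let $\Sigma=\{\pm1\}^{aN}$. From now on, edges are edges of the underlying simple graph, and $x_e$ denotes the end of $e$ in $A$. We read the seed at $x\in A$ as a list of signs $\xi_t(e)$, one for each $0\leq t<N$ and each edge $e$ at $x$.

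\subsubsection{Admissible weightings}

For a nonnegative function $f$ on the edges, the \emph{load} $f(v)$ is the total weight of the edges at $v$. Let $F$ be the graph of edges of positive weight, and let $d(v)$ be the degree of $v$ in $F$. Call $f$ \emph{admissible} if:
\begin{enumerate}[label=(I\arabic*)]
\item $F$ has no cycle of length at most $g$, and its edges have weight at least $\delta$;
\item $\alpha\leq f(x)\leq1$ for all $x\in A$;
\item $f(y)\leq\beta$ for all $y\in B$ with $d(y)\geq2$.
\end{enumerate}
Note that (I3) does not restrict the leaves.

\begin{claim}\label{cl:start}
A rule of constant locality, not using the seed, produces an admissible weighting $f_0$ with loads equal to $1$ on $A$ and at most $b/a$ on $B$.
\end{claim}
\begin{proof}
Give each edge its multiplicity divided by $a$. Go through the colors of the marking in turn. Each vertex $v$ of the current color repeats the following while the support has a cycle of length at most $g$ through $v$. It picks such a cycle, using the order, and alternately raises and lowers the weights along it by the same amount until one of them is $0$. Vertices of the same color work in disjoint balls of radius $g/2$.

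Each operation shrinks the support, preserves all loads, and keeps the weights multiples of $1/a\geq\delta$. At the end no cycle of length at most $g$ remains.
\end{proof}

Let $f$ be admissible. Call an edge $e$ of $F$ \emph{live} if $d(x_e)\geq2$. For a path $P$ in $F$, put
\[
w(P)\;=\prod_{v\text{ interior to }P}\frac1{d(v)-1}.
\]
This is the probability that the non-backtracking random walk in $F$, started along an end edge of $P$ towards the other end, traces $P$.

\begin{claim}\label{cl:branch}
Every $x\in A$ has $d(x)\geq1$, and if $d(x)=1$, then its component in $F$ is a single edge. Every path $P$ in $F$ with at least $2R$ interior vertices has $w(P)\leq\eta$.
\end{claim}
\begin{proof}
By (I2), $d(x)\geq1$. If $d(x)=1$, the neighbor of $x$ has load at least $\alpha>\beta$, so it is a leaf by (I3).

Suppose that $2k$ consecutive interior vertices of $P$ have degree $2$. Add the loads of the $k$ of them in $A$ and subtract the loads of the $k$ in $B$. The result is at least $k(\alpha-\beta)>1$. But the sum telescopes to the difference of two edge weights, which is at most $1$. So $P$ has at least $\lfloor R/k\rfloor$ interior vertices of degree at least $3$.
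\end{proof}

For a live edge $e$, let $Q_e$ be the graph formed by the edges $e'$ of $F$ with $\dist_F(x_e,x_{e'})\leq2R$. By (I1) it is a tree. For $e'$ in $Q_e$, let $P$ be the path in $Q_e$ whose first edge is $e$ and whose last edge is $e'$, and let $|P|\leq2R+2$ be its number of edges. Define
\[
K(e,e')=(-1)^{|P|-1}w(P),
\]
and put $K(e,e')=0$ for all other $e'$. In particular $K(e,e)=1$ and $|K|\leq1$. For a vertex $v$, let $D(e,v)=\sum_{e'\ni v}K(e,e')$. This is the change in the load of $v$ caused by adding $K(e,\cdot)$ to $f$.

\begin{claim}\label{cl:kernel}
With sums taken over live edges $e$, the following hold.
\begin{enumerate}[label=\upshape(K\arabic*)]
\item $\sum_e|K(e,e')|\leq\ell$ for every edge $e'$.
\item $D(e,x)=0$ for every live $e$ and every $x\in A$.
\item $\sum_eD(e,y)^2\leq a\ell\eta$ for every $y\in B$ with $d(y)\geq2$.
\end{enumerate}
\end{claim}
\begin{proof}
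The nonzero terms in (K1) come from distinct paths that end with $e'$. Read them backwards as trajectories of the non-backtracking walk. For each of the two directions of $e'$ and each length $2,\dots,2R+2$, their total weight is at most $1$. With the term $e=e'$, this gives at most $1+2(2R+1)=\ell$.

Suppose that $d(v)\geq2$ and all $F$-edges at $v$ lie in $Q_e$. If $e'$ is the one nearest to $e$, then each of the other $d(v)-1$ has value $-K(e,e')/(d(v)-1)$. Hence $D(e,v)=0$. By Claim~\ref{cl:branch}, this applies to every vertex of $A$ in $Q_e$. Vertices outside $Q_e$ trivially have $D(e,v)=0$, so (K2) follows.

For $y$ as in (K3), the same observation shows that $D(e,y)=0$ unless $\dist_F(x_e,y)=2R+1$. In that case $y$ is a leaf of $Q_e$, and the path from $e$ to the edge at $y$ has at least $2R$ interior vertices. So $|D(e,y)|\leq\eta$ in all cases. Finally, $\sum_e|D(e,y)|\leq a\ell$ by (K1).
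\end{proof}

\subsubsection{The random walk}

We define $f_1,\dots,f_N$ recursively, and write $F_t,d_t,K_t$ for the objects associated with $f_t$. A vertex $y\in B$ is \emph{overloaded} at time $t$ if $d_t(y)\geq2$ and $f_t(y)>b/a+\gamma$. An edge $e$ is \emph{active} at time $t$ if it is live and no overloaded vertex is within $G$-distance $2R+1$ of $x_e$. Put
\[
\tilde f_t\;=\;f_t+\theta\sum_{e\text{ active}}\xi_t(e)\,K_t(e,\cdot),
\qquad
f_{t+1}(e')=\begin{cases}\tilde f_t(e')&\text{if }\tilde f_t(e')\geq\delta,\\0&\text{otherwise.}\end{cases}
\]

\begin{claim}\label{cl:admissible}
Every $f_t$ is admissible, $F_{t+1}\subseteq F_t$, and $\tilde f_t$ takes values in $[0,1]$. An overloaded vertex stays overloaded.
\end{claim}
\begin{proof}
We use induction on $t$. Passing from $f_t$ to $\tilde f_t$ changes only edges of $F_t$, each by at most $\theta\ell=\delta$, by (K1). So $\tilde f_t\geq0$ and $F_{t+1}\subseteq F_t$, which gives (I1). By (K2) the loads on $A$ do not change in this passage, so $\tilde f_t\leq1$. Over the whole process, a vertex of $A$ loses at most $a$ edges, each of weight less than $\delta$ when discarded. Its load thus stays in $[1-\gamma,1]$, which is (I2).

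If $y$ is overloaded, no tree $Q_e$ with $e$ active contains $y$, so the weights at $y$ do not change. If $d_t(y)\geq2$ and $y$ is not overloaded, then $f_{t+1}(y)\leq b/a+\gamma+a\delta=\beta$. If $d_t(y)\leq1$, then $d_{t+1}(y)\leq1$. This proves (I3) and the last assertion.
\end{proof}

The output of our rule is $F=F_N$. Each of the $N$ steps has locality $O(R)$, so the rule is $t_1$-local for a constant $t_1$.

Let $S\subseteq A^*$ be finite. No vertex of $N_F(S)$ is a leaf, so (I2) and (I3) give
\[
\alpha|S|\;\leq\;\sum_{x\in S}f_N(x)\;\leq\sum_{y\in N_F(S)}f_N(y)\;\leq\;\beta\,|N_F(S)|.
\]
Since $\alpha\geq c\beta$, this proves (A).

\subsubsection{The surviving components}

Let $U=\{x\in A:d_N(x)\geq2\}$. By Claim~\ref{cl:branch}, $A^*\subseteq U$. The states of vertices far apart need not be independent, but the following estimate is a sufficient substitute. Put $s=8R+4$.

\begin{claim}\label{cl:product}
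If $X\subseteq A$ is finite and its elements are at pairwise $G$-distance greater than $s$, then
\[
\P[X\subseteq U]\;\leq\;\bigl(2a^{2R+3}e^{-R^2}\bigr)^{|X|}.
\]
\end{claim}
\begin{proof}
A \emph{site} is an edge or a vertex of $B$. An edge is \emph{bad} if it is active at all times $t<N$ and belongs to $F_N$. A vertex of $B$ is \emph{bad} if it is overloaded at time $N$.

The sites \emph{near} $x\in A$ are the edges at $x$ and the vertices of $B$ within distance $2R+1$ of $x$. There are at most $a^{2R+3}$ of them. Every $x\in U$ has a bad site near it. Indeed, an edge of $F_N$ at $x$ is live at all times. So either it is bad, or at some time a vertex near $x$ is overloaded, and that vertex stays overloaded.

Let $\mathcal F_t$ be the $\sigma$-algebra generated by the signs $\xi_i(e)$ with $i<t$. It determines $f_0,\dots,f_t$. For each site $u$ we construct a nonnegative $(\mathcal F_t)$-supermartingale $(Y_t(u))_{t\leq N}$ such that
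\begin{equation}\label{eq:Y}
Y_0(u)\leq1,\qquad\text{and}\qquad Y_N(u)\geq\tfrac12e^{R^2}\ \text{ if $u$ is bad.}
\end{equation}

\emph{Edges.} Let $Y_t(e)=\cos(f_t(e))/(\cos\theta)^t$ if $e$ belongs to $F_t$ and was active at all times before $t$. Otherwise let $Y_t(e)=0$. If $Y_t(e)=0$ or $e$ is not active at time $t$, then $Y_{t+1}(e)=0$. In the remaining case $Y_{t+1}(e)\leq\cos(\tilde f_t(e))/(\cos\theta)^{t+1}$, because the cosine is positive on $[0,1]$. By independence of the signs,
\[
\E\bigl[\cos\tilde f_t(e)\,\big|\,\mathcal F_t\bigr]\;=\;\cos f_t(e)\prod_{e'\text{ active}}\cos\bigl(\theta K_t(e',e)\bigr)\;\leq\;\cos f_t(e)\cdot\cos\theta,
\]
since all factors lie in $[0,1]$ and the factor for $e'=e$ is $\cos\theta$. So $Y_t(e)$ is a supermartingale. As $\cos\theta\leq e^{-\theta^2/2}$, a bad edge has $Y_N(e)\geq\cos(1)\,e^{N\theta^2/2}\geq\frac12e^{R^2}$.

\emph{Vertices.} For $y\in B$, let $I_t=\tilde f_t(y)-f_t(y)$ if $d_t(y)\geq2$, and $I_t=0$ otherwise. Given $\mathcal F_t$, this is a linear combination of independent signs, and by (K3) the squares of its coefficients sum to at most $\sigma^2$. Hence $\E[e^{\lambda I_t}\mid\mathcal F_t]\leq e^{\lambda^2\sigma^2/2}$ for every $\lambda$. Take $\lambda=\gamma/(N\sigma^2)$. Then
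\[
Y_t(y)=\exp\Bigl(\lambda\sum_{i<t}I_i-\frac{t\lambda^2\sigma^2}2\Bigr)
\]
is a supermartingale. If $y$ is bad, then $d_t(y)\geq2$ at all times. Discarding edges only lowers loads, so $\sum_{i<N}I_i\geq f_N(y)-f_0(y)>\gamma$. By \eqref{eq:R}, $Y_N(y)\geq\exp(\gamma^2/(2N\sigma^2))\geq e^{R^2}$.

Now fix a site $u_x$ near each $x\in X$. Given $\mathcal F_t$, the variable $Y_{t+1}(u_x)$ depends only on the signs $\xi_t(e)$ with $\dist_G(x,x_e)\leq4R+2$. These sets of signs are disjoint for different $x\in X$. So the variables $Y_{t+1}(u_x)$ are conditionally independent given $\mathcal F_t$, and $\prod_{x\in X}Y_t(u_x)$ is a supermartingale. By \eqref{eq:Y} and Markov's inequality, all the sites $u_x$ are bad with probability at most $(2e^{-R^2})^{|X|}$. Sum over the choices of the sites.
\end{proof}

It remains to prove (B). Let $\kappa=a^{-s-1}$ and $m=\lceil\kappa z\rceil$. Suppose that $x\in A^*$ and that the set $W$ of vertices of $A$ in its $F$-component has size at least $z$. By Claim~\ref{cl:branch}, $W\subseteq U$.

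Since $(m-1)a^{s+1}<z$, fewer than $m$ balls of radius $s$ in $G$ cannot cover $W$. Also, $W$ is connected in $G^2$. Starting from $x$, we can therefore choose $m$ vertices of $W$ one by one, each at distance greater than $s$ from all the earlier ones and at most $s+2$ from one of them. They form a set $X\ni x$ that is connected in $G^{s+2}$.

The graph $G^{s+2}$ has maximum degree at most $a^{s+3}$, and a connected $m$-element set containing $x$ is traced by a walk of length $2(m-1)$ from $x$. So there are at most $a^{(2s+6)m}$ possibilities for $X$. By Claim~\ref{cl:product} and \eqref{eq:R}, the probability in (B) is at most
\[
\bigl(a^{2s+6}\cdot2a^{2R+3}e^{-R^2}\bigr)^m\;=\;\bigl(2a^{18R+17}e^{-R^2}\bigr)^m\;\leq\;e^{-m}\;\leq\;e^{-\kappa z}.
\]
This completes the proof of Lemma~\ref{lem:shatter}, and with it that of Theorem~\ref{thm:rule}.\qed

\section{Distributed and Borel consequences}\label{sec:consequences}

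\subsection{The algorithm: Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Each vertex of $A$ keeps exactly $a$ of its edges; call the resulting graph $G$. The identifiers order the vertices. The graph $G^g$ has maximum degree less than $a^{g+1}$, so a $g$-marking can be computed in $O(\log^*n)$ rounds. Draw a random seed and apply Theorem~\ref{thm:rule} with
\[
r=\bigl\lceil\log_c(3\kappa^{-1}\ln n)\bigr\rceil.
\]
This takes $t_0+4r+O(1)=8\log_{a/b}\log n+O(1)$ further rounds. Each vertex of $A$ is uncovered with probability at most $n^{-3}$, so the algorithm fails with probability at most $n^{-2}$.
\end{proof}

\begin{remark}
It is enough that the vertices know a bound $\Delta\geq2$ on the degrees, that $A$ has no isolated vertices, and that $\deg(x)>\deg(y)$ for \emph{adjacent} $x\in A$ and $y\in B$. Replacing each edge at $x\in A$ by $\Delta!/\deg(x)$ parallel copies then gives a bipartition of type $(\Delta!,\ \Delta!-(\Delta-1)!)$.
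\end{remark}

\subsection{Finite asymptotic separation index: Theorem~\ref{thm:asi}}

\begin{proof}[Proof of Theorem~\ref{thm:asi}]
By Theorem~\ref{thm:tools}\ref{t:reduce} we may assume that $(A,B)$ has type $(a,b)$ with $a>b\geq1$. (If $b=0$, then $A$ is empty.) Passing to a Borel subgraph, we may assume that all degrees in $A$ equal $a$. Theorem~\ref{thm:tools}\ref{t:kst} provides a Borel $g$-marking.

Take the rule of Theorem~\ref{thm:rule} with parameter $r$, and let $t=t_0+4r$. For each $x\in A$, introduce a constraint whose domain is the $t$-ball around $x$ and which forbids exactly the seeds that leave $x$ uncovered. There are finitely many isomorphism types of marked $t$-balls, so this family of constraints is Borel. The graph joining points of a common domain is contained in $G^{2t}$, and so has finite asymptotic separation index by Lemma~\ref{lem:inherit}.

In Theorem~\ref{thm:LLL} we may take $p=\exp(-\kappa c^r)$ and $d+1=a^{2t+1}$. For large $r$,
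\[
2^{15}p(d+1)^8\;=\;2^{15}\exp(-\kappa c^r)\,a^{16t_0+64r+8}\;\leq\;1.
\]
Hence some Borel seed violates no constraint. On this seed the rule outputs a Borel matching that covers $A$.
\end{proof}

\subsection{Shannon's bound: Theorem~\ref{thm:shannon}}

We recall the reduction from \cite{GKMU} and \cite[\S6.2]{BBW}, so that the subroutines it uses are explicit.

\begin{proof}[Proof of Theorem~\ref{thm:shannon}]
Let $G$ have maximum degree at most $D\geq2$. Choose a maximal matching $M_0$ among the edges with both ends of degree $D$. The vertices of degree $D$ in $G-M_0$ are independent, and their edges form a graph of type $(D,D-1)$. Cover these vertices by a matching $M_1$, using Theorem~\ref{thm:local} or Theorem~\ref{thm:asi}. Then $G'=G-M_0-M_1$ has maximum degree at most $D-1$. Repeat this with $G'$ and $D-1$ to get $M_2$ and $M_3$. (If $D-1=1$, then $M_3$ is empty.)

Let $Z=M_0\cup M_1\cup M_2\cup M_3$, so that $G-Z$ has maximum degree at most $D-2$. A vertex covered by both $M_0$ and $M_1$ has degree $D-2$ in $G'$ and is not covered by $M_2$. Hence $Z$ has maximum degree at most $3$.

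Among the edges of $Z$ with both ends of $Z$-degree $3$, choose a maximal matching, and remove it from $Z$ to get $Z'$. The affected vertices keep two edges in $Z'$, so $G-Z'$ still has maximum degree at most $D-2$. No edge of $Z'$ joins two vertices of $Z'$-degree $3$. Therefore the line graph of $Z'$ has maximum degree at most $3$ and no $4$-clique, and Theorem~\ref{thm:brooks} colors $Z'$ with three colors.

Apply this with $D=\Delta,\Delta-2,\dots$, using new colors each time. If $\Delta$ is odd, a matching remains and takes one more color. The total is $\lfloor3\Delta/2\rfloor$.

In the Borel setting, all auxiliary graphs have finite asymptotic separation index by Lemma~\ref{lem:inherit}. In the distributed setting we make a bounded number of calls of $O(\log\log n)$ rounds each. Running them with a sufficiently large constant multiple of $n$ as the size parameter keeps the total failure probability below $1/n$.
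\end{proof}

\section{Problems}\label{sec:problems}

By Theorem~\ref{thm:local}, the schedules of \S\ref{sec:color} can be computed in $O(\log\log n)$ rounds. The stable matchings in Lemma~\ref{lem:stable}, however, may depend on arbitrarily long chains of deletions. So our two main results do not combine directly.

\begin{question}
For constant $\Delta$, can unbalanced bipartite graphs of maximum degree $\Delta$ be $\Delta$-edge-colored by a randomized \LOCAL{} algorithm in $o(\log n)$ rounds?
\end{question}

For simple bipartite graphs and $\Delta+1$ colors, Bourreau, Brandt, and Narayanan \cite{BBNar} recently gave a deterministic $O(\log n)$-round algorithm.

Inequality \eqref{eq:capacity} uses that all vertices of degree $\Delta$ lie on one side. We do not know how to remove this assumption, and the measurable version of Fournier's theorem \cite[Conj.~7.6]{BBW} is not settled by our method.

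\begin{question}
Does Theorem~\ref{thm:color} remain true if the degrees on both sides are at most $\Delta$ and no two vertices of degree $\Delta$ are adjacent?
\end{question}

\end{document}
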